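\documentclass[10pt,a4paper]{amsart}

\usepackage[left=3.3cm,right=3.3cm,top=4cm,bottom=3.5cm]{geometry}
\usepackage[T1]{fontenc}
\usepackage{amsmath,amssymb,esint,enumitem}
\usepackage[colorlinks=true,citecolor=blue]{hyperref}

\newcommand{\R}{\mathbb R}
\newcommand{\eps}{\varepsilon}
\newcommand{\norm}[1]{\lVert#1\rVert}
\DeclareMathOperator{\Div}{div}
\DeclareMathOperator{\diam}{diam}
\DeclareMathOperator{\BMO}{BMO}
\DeclareMathOperator{\VMO}{VMO}

\theoremstyle{definition}
\newtheorem{thm}{Theorem}[section]
\newtheorem{lem}[thm]{Lemma}
\newtheorem{cor}[thm]{Corollary}
\newtheorem{hyp}[thm]{Hypotheses}
\numberwithin{equation}{section}

\begin{document}

\title[A short proof of BMO $\eps$-regularity]{A short proof of BMO $\eps$-regularity for Legendre-Hadamard elliptic systems}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We give a short proof of Irving's theorem that weak solutions of Legendre-Hadamard elliptic systems have H\"older continuous gradient, in the interior and up to the boundary, if the gradient is small in $\BMO$. An elementary covering argument shows that the linearisation error is small in $L^2$ compared with the excess, after which only estimates for constant coefficients are needed. The proof also gives the endpoint exponent at the boundary and allows exponential growth.
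\end{abstract}

\maketitle

\tableofcontents

\section{Introduction}

We are concerned with maps $u$ from an open subset of $\R^n$ to $\R^N$ which solve
\begin{equation}\label{eq:EL}
  -\Div F'(\nabla u)=0
\end{equation}
in the sense of distributions. Such maps are called \emph{$F$-extremals}. Ellipticity alone does not make them regular: \textsc{M\"uller \& \v Sver\'ak} \cite{MS} found Lipschitz extremals of strongly quasiconvex integrands that are nowhere $C^1$. Following work of \textsc{Moser} \cite{Moser} and \textsc{Campos Cordero} \cite{CC} on Lipschitz extremals with gradient in $\VMO$, \textsc{Irving} \cite{Irving} proved that this cannot happen if $\nabla u$ is small in $\BMO$. His theorem does not assume that $\nabla u$ is bounded, and it holds up to the boundary. Our purpose is to prove it by a shorter and more elementary argument.

\subsection{Setup and main results}

Our assumptions are those of \cite{Irving}.

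\begin{hyp}\label{hyp}
Let $n\ge2$ and $N\ge1$. The integrand $F\colon\R^{Nn}\to\R$ has the following properties.
\begin{enumerate}[label=(H\arabic*),start=0]
\item $F\in C^2(\R^{Nn})$.
\item $|F(z)|\le K(1+|z|)^q$ for some $K>0$, $q\ge2$ and all $z$.
\item $F''(z)(\xi\otimes\nu):(\xi\otimes\nu)>0$ for all $z$ and all non-zero $\xi\in\R^N$, $\nu\in\R^n$.
\end{enumerate}
\end{hyp}

\begin{thm}[Interior regularity]\label{thm:int}
Assume Hypotheses \ref{hyp}, and let $M>0$ and $\alpha\in(0,1)$. There is $\eps=\eps(M,F,\alpha)>0$ such that every $F$-extremal $u$ in a ball $B_R(x_0)$ with
\[
  |(\nabla u)_{B_R(x_0)}|\le M,\qquad [\nabla u]_{\BMO(B_R(x_0))}\le\eps
\]
belongs to $C^{1,\alpha}(\overline{B_{R/2}(x_0)},\R^N)$.
\end{thm}

For the boundary statement we put $\Omega_R(x_0)=\Omega\cap B_R(x_0)$.

\begin{thm}[Boundary regularity]\label{thm:bdy}
Assume Hypotheses \ref{hyp}, and let $M>0$ and $\beta\in(0,1)$. Let $\Omega$ be a bounded $C^{1,\beta}$ domain and $g\in C^{1,\beta}(\overline\Omega,\R^N)$. There are $\eps=\eps(M,F,\beta)>0$ and $R_0=R_0(M,F,\Omega,g,\beta)>0$ with the following property. If $u\in g+W^{1,q}_0(\Omega,\R^N)$ is $F$-extremal, $x_0\in\partial\Omega$, $0<R<R_0$ and
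\[
  |(\nabla u)_{\Omega_R(x_0)}|\le M,\qquad [\nabla u]_{\BMO(\Omega_R(x_0))}\le\eps,
\]
then $u\in C^{1,\beta}(\overline{\Omega_{R/2}(x_0)},\R^N)$.
\end{thm}

These are Theorems 1.2 and 1.3 of \cite{Irving}, except that the second is slightly stronger here. In \cite{Irving} the conclusion is $C^{1,\alpha}$ for $\alpha<\beta$, and $\eps$ depends also on $\alpha$, $\Omega$ and $g$.

The idea of the proof is as follows. On a ball, let $z$ be the mean of $\nabla u$ and write \eqref{eq:EL} as $\Div(F''(z)\nabla u+G)=0$. For any $\tau>0$ and a fixed large $m$, the Taylor remainder satisfies
\[
  |G|^2\le\tau|\nabla u-z|^2+C_\tau|\nabla u-z|^m .
\]
Smallness in $\BMO$ makes the integral of $|\nabla u-z|^m$ a small multiple of the integral of $|\nabla u-z|^2$ over the same ball. So $G$ is small in $L^2$ compared with the excess, and $u$ can be compared with a solution of the linearised system directly in the energy norm. Decay of the excess follows at once.

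\subsection{Connection to earlier work}

The proof in \cite{Irving}, the only one we know of, follows the scheme used for minimisers of quasiconvex integrals. It combines a Caccioppoli-type inequality, obtained from a modular Fefferman-Stein estimate, with a harmonic approximation proved by duality. At the boundary it also uses John domains, weighted inequalities and extrapolation, as well as Schauder and Calder\'on-Zygmund estimates on auxiliary domains. We use none of these, and no result of \cite{Irving}. Beyond basic facts on Sobolev spaces, we quote only the Besicovitch covering theorem and the constant-coefficient estimates (L1)--(L3) stated below.

Our ingredients are classical, and the simplification comes from the way they are combined. The interpolation inequality of Lemma \ref{lem:interp} goes back to \textsc{John} \cite{John}, who used it to prove uniqueness in elasticity; see \textsc{Spector \& Spector} \cite{SS} for general domains. It also appears as an auxiliary step in \cite{Irving}. We prove it by the level set argument of \textsc{Bennett, DeVore \& Sharpley} \cite{BDS}, in a form close to that of \textsc{Aalto} \cite{Aalto}, with a Besicovitch covering as in \cite{MMNO}. Lemma \ref{lem:star} is a simple case of known results on $\BMO$ in domains, see \cite{Jones,Staples}. Control of the tangential part of the mean gradient by the excess, which enters Lemma \ref{lem:linbdy}, was observed in \cite{CC}.

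Comparison in the energy norm is the method of \textsc{Campanato} \cite{Camp}. For nonlinear systems it is usually combined with a reverse H\"older inequality derived from the equation, as in \textsc{Giaquinta \& Modica} \cite{GM}. Recently \textsc{Campos Cordero \& Kristensen} \cite{CCK} used such a comparison up to the boundary, and reached the endpoint exponent, for minimisers of strongly quasiconvex integrands with bounded, uniformly continuous Hessian and small data. For other interior criteria for solutions with gradient in $\BMO$ see \textsc{Dan\v e\v cek, John \& Star\'a} \cite{DJS}.

\subsection{Basic notation}

We write $|D|$ for the measure of a bounded open set $D$, and
\[
  (f)_D=\fint_Df,\qquad \norm{f}_D=\Big(\fint_D|f|^2\Big)^{1/2},\qquad E(f,D)=\norm{f-(f)_D}_D=\min_c\norm{f-c}_D .
\]
We call $E$ the \emph{excess}. For $D'\subset D$ we have
\begin{equation}\label{eq:sub}
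  \max\big\{E(f,D'),\,|(f)_{D'}-(f)_D|\big\}\le\big(|D|/|D'|\big)^{1/2}E(f,D).
\end{equation}
As in \cite{Irving}, the $\BMO$ seminorm is taken over balls contained in $D$. We also use a relative version, in which the balls only have their centres in $D$:
\[
  [f]_{\BMO(D)}=\sup_{B\subset D}\fint_B|f-(f)_B|,\qquad
  [f]_{*,D}=\sup_{B\text{ centred in }D}\ \fint_{D\cap B}|f-(f)_{D\cap B}| .
\]
The $\beta$-H\"older seminorm is $[\,\cdot\,]_\beta$, points are written $y=(y',y_n)$, and $B_r=B_r(0)$.

The Besicovitch covering theorem \cite[Theorem 2.7]{Mattila} is used in the following form. If each point of a bounded set $S\subset\R^n$ is the centre of a given ball, and the radii are bounded, then countably many of these balls cover $S$ up to a null set, with no point lying in more than $b=b(n)$ of them.

\section{Interior regularity for \texorpdfstring{$F$}{F}-extremals}\label{sec:int}

\subsection{Estimates for \texorpdfstring{$F$}{F}}

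Fix $M>0$. By compactness there are $\lambda,\Lambda>0$ such that $A=F''(z)$ satisfies
\begin{equation}\label{eq:LH}
  |A|\le\Lambda,\qquad A(\xi\otimes\nu):(\xi\otimes\nu)\ge\lambda|\xi|^2|\nu|^2
\end{equation}
whenever $|z|\le M+1$. By (H2), $F$ is convex in each coordinate direction $e$ of $\R^{Nn}$, so for all $z$
\[
  |F'(z):e|\le\max_\pm\big(F(z\pm e)-F(z)\big)\le2K(2+|z|)^q .
\]
Fix an integer $m\ge2q$ and set $G_z(\zeta)=F'(z+\zeta)-F'(z)-F''(z)\zeta$. For every $\tau>0$ there is $C_\tau=C_\tau(M,F)$ such that
\begin{equation}\label{eq:taylor}
  |G_z(\zeta)|^2\le\tau|\zeta|^2+C_\tau|\zeta|^m\qquad\text{for }|z|\le M+1,\ \zeta\in\R^{Nn}.
\end{equation}
Indeed, the first term suffices for small $\zeta$, by uniform continuity of $F''$ on compact sets. The second suffices for the remaining $\zeta$, by the growth of $F'$.

\subsection{The linearisation error}

The following lemma holds on any bounded open set, so it will serve at the boundary as well.

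\begin{lem}[Interpolation]\label{lem:interp}
Let $D\subset\R^n$ be bounded and open, let $\delta>0$, and let $f\in L^1(D,\R^{Nn})$ satisfy $[f]_{*,D}\le\delta$. Then, with $C=C(n)$,
\[
  E(f,D)\le C\delta,\qquad \fint_D|f-(f)_D|^k\le k!\,(C\delta)^{k-2}E(f,D)^2\quad(k=3,4,\dots).
\]
\end{lem}

\begin{proof}
Put $\phi=|f-(f)_D|$ and $\psi=(\phi-2\delta)_+$. Fix $t>0$ and let $S=\{\psi>t\}$. Since $(\phi)_D\le\delta$, we have $|S|<|D|/2$. If $y\in S$ is a density point of $S$, the ratio $|S\cap B_s(y)|/|D\cap B_s(y)|$ is continuous in $s$, tends to $1$ as $s\to0$, and is below $\frac12$ at $s=\diam D$. So $y$ is the centre of a ball $B$ such that $S$ occupies exactly half of $U=D\cap B$.

For $x\in U\cap S$ and $\tilde x\in U\setminus S$ we have
\[
  \psi(x)-t\le\psi(x)-\psi(\tilde x)\le|f(x)-(f)_U|+|f(\tilde x)-(f)_U| .
\]
Integrate in $x$ and average in $\tilde x$. As the two halves have equal measure,
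\[
  \int_{U\cap S}(\psi-t)\le\int_U|f-(f)_U|\le\delta|U|=2\delta\,|U\cap S| .
\]
Summing over a Besicovitch subfamily gives $\int_D(\psi-t)_+\le2b\delta\,|\{\psi>t\}|$. We multiply by $kt^{k-1}$ and integrate over $t>0$ to get
\begin{equation}\label{eq:moments}
  \fint_D\psi^{k+1}\le2b(k+1)\delta\fint_D\psi^k\qquad(k\ge1).
\end{equation}
Now $\psi\le\phi\le\max\{4\delta,2\psi\}$. Hence \eqref{eq:moments} with $k=1$ gives $E(f,D)\le C\delta$. For $k\ge3$ we use $\phi^k\le(4\delta)^{k-2}\phi^2+2^k\psi^k$, together with the bound $\fint_D\psi^k\le k!\,(2b\delta)^{k-2}\fint_D\phi^2$ obtained by iterating \eqref{eq:moments}.
\end{proof}

\begin{cor}[Linearisation]\label{cor:lin}
For each $\eta>0$ there is $\delta_0=\delta_0(\eta,M,F)>0$ with the following property. If $u$ is $F$-extremal in a bounded open set $D$, with $|(\nabla u)_D|\le M+1$ and $[\nabla u]_{*,D}\le\delta_0$, then
\[
  \Div(A\nabla u+G)=0\ \text{ in }D,\qquad \norm{G}_D\le\eta\,E(\nabla u,D),
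\]
for some $G\in L^2(D,\R^{Nn})$ and some constant $A$ satisfying \eqref{eq:LH}.
\end{cor}

\begin{proof}
Take $z=(\nabla u)_D$, $A=F''(z)$ and $G=G_z(\nabla u-z)$. Then $A\nabla u+G$ differs from $F'(\nabla u)$ by a constant. By \eqref{eq:taylor} and Lemma \ref{lem:interp},
\[
  \norm{G}_D^2\le\big(\tau+C_\tau\,m!\,(C\delta_0)^{m-2}\big)E(\nabla u,D)^2 .
\]
Choose $\tau=\eta^2/2$, and then $\delta_0$ small.
\end{proof}

\subsection{Comparison and interior regularity}

We recall two standard facts about a constant $A$ satisfying \eqref{eq:LH}; see \cite[Chapter 10]{Giusti}. The first follows from the theorems of Plancherel and Lax-Milgram, the second from difference quotients and Sobolev embedding. In the linear estimates $C$ depends only on $n,N,\lambda,\Lambda$.
\begin{enumerate}[label=(L\arabic*)]
\item If $D$ is bounded and open and $G\in L^2(D,\R^{Nn})$, there is $w\in W^{1,2}_0(D,\R^N)$ with $\Div(A\nabla w+G)=0$ and $\norm{\nabla w}_D\le\lambda^{-1}\norm{G}_D$.
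\item If $h\in W^{1,2}(B_r,\R^N)$ solves $\Div A\nabla h=0$, then $\sup_{B_{r/2}}|\nabla^2h|\le Cr^{-1}E(\nabla h,B_r)$.
\end{enumerate}

\begin{lem}[Comparison]\label{lem:linint}
If $u\in W^{1,2}(B_r,\R^N)$ solves $\Div(A\nabla u+G)=0$ with $G\in L^2$, then for $0<\sigma\le\frac12$
\[
  E(\nabla u,B_{\sigma r})\le C\sigma E(\nabla u,B_r)+C\sigma^{-n/2}\norm{G}_{B_r}.
\]
\end{lem}

\begin{proof}
Take $w$ from (L1) and apply (L2) to $h=u-w$. This gives
\[
  E(\nabla h,B_{\sigma r})\le C\sigma E(\nabla h,B_r)\le C\sigma\big(E(\nabla u,B_r)+\norm{\nabla w}_{B_r}\big).
\]
It remains to add $\norm{\nabla w}_{B_{\sigma r}}\le\sigma^{-n/2}\norm{\nabla w}_{B_r}\le C\sigma^{-n/2}\norm{G}_{B_r}$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:int}]
Replacing $u$ by $R^{-1}u(x_0+R\,\cdot)$, we may work in $B_1$. Write $f=\nabla u$ and fix $x\in B_{1/2}$.

Let $D=B_r(x)$ with $r\le\frac18$. In computing $[f]_{*,D}$ it suffices to consider balls $B=B_s(y)$ with $y\in D$ and $s\le2r$, and these lie in $B_1$. The set $D\cap B$ contains the ball $y+\frac s{2r}(D-y)$ of radius $s/2$, so
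\[
  \fint_{D\cap B}|f-(f)_{D\cap B}|\le2\fint_{D\cap B}|f-(f)_B|\le2^{n+1}\eps .
\]
Thus $[f]_{*,D}\le2^{n+1}\eps$.

Let $\sigma\le\frac12$ and $\eta>0$, and suppose that $2^{n+1}\eps\le\delta_0(\eta,M,F)$. Put
\[
  D_j=B_{\sigma^j/8}(x),\qquad z_j=(f)_{D_j},\qquad E_j=E(f,D_j).
\]
By the hypotheses and Lemma \ref{lem:interp}, $|z_0|\le M+C_0\eps$ and $E_0\le C_0\eps$ with $C_0=C_0(n)$. Whenever $|z_j|\le M+1$, Corollary \ref{cor:lin} and Lemma \ref{lem:linint} give
\[
  E_{j+1}\le C_1\big(\sigma+\sigma^{-n/2}\eta\big)E_j,\qquad C_1=C_1(M,F).
\]
Fix $\sigma$, and then $\eta$, so that the factor on the right is at most $\sigma^\alpha$. Then fix $\eps$ so small that, in addition,
\[
  C_0\eps\Big(1+\frac{\sigma^{-n/2}}{1-\sigma^\alpha}\Big)\le1 .
\]
Since $|z_{j+1}-z_j|\le\sigma^{-n/2}E_j$ by \eqref{eq:sub}, induction gives $|z_j|\le M+1$ and $E_j\le C_0\eps\sigma^{j\alpha}$ for all $j$. By \eqref{eq:sub} again, $E(f,B_r(x))\le Cr^\alpha$ for all $x\in B_{1/2}$ and $r\le\frac18$.

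We conclude by Campanato's argument. Summing \eqref{eq:sub} over dyadic radii shows that $(f)_{B_r(x)}$ has a limit $\bar f(x)$ as $r\to0$, with $|\bar f(x)-(f)_{B_r(x)}|\le Cr^\alpha$. Moreover $|\bar f|\le M+1$, and $\bar f=f$ almost everywhere. If $x,y\in B_{1/2}$ and $r=|x-y|\le\frac1{16}$, then \eqref{eq:sub} for $B_r(y)\subset B_{2r}(x)$ yields $|\bar f(x)-\bar f(y)|\le Cr^\alpha$. Hence $u\in C^{1,\alpha}(\overline{B_{1/2}},\R^N)$.
\end{proof}

\section{Preliminaries for boundary regularity}

To repeat this proof on the sets $\Omega_r(x)$, we need a bound for $[\nabla u]_{*,\Omega_r(x)}$ and a version of Lemma \ref{lem:linint}. Neither involves the nonlinear equation.

\subsection{\texorpdfstring{$\BMO$}{BMO} in star-shaped domains}

\begin{lem}\label{lem:star}
Let $D\subset B_{8\rho}(a)$ be open and star-shaped with respect to every point of $B_\rho(a)$. Then
\[
  \fint_D|f-(f)_D|\le C(n)\,[f]_{\BMO(D)} .
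\]
\end{lem}

\begin{proof}
We may assume $a=0$, $\rho=1$, $[f]_{\BMO(D)}\le1$ and $(f)_{B_1}=0$. It suffices to show $\int_D|f|\le C|D|$. Write $D^s=sD$ for $s>0$ and $D^s=\emptyset$ for $s\le0$. Star-shapedness gives
\begin{equation}\label{eq:mink}
  D^s+B_t\subset D^{s+t}\qquad(t>0).
\end{equation}
For $x\in D$ consider the balls $V_t=B_t((1-t)x)\subset D$, $0<t\le1$, and note that $V_1=B_1$. If $\frac{15}{16}t\le s\le t$, the centres of $V_s$ and $V_t$ are at most $t/2$ apart. Both balls then contain $B_{t/2}((1-s)x)$, so the means of $f$ over them differ by at most $2^{n+1}$. Iterating from $t=1$, we find
\begin{equation}\label{eq:log}
  \fint_{B_t(y)}|f|\le C\big(1+\log(1/t)\big)\qquad\text{for }y\in D^{1-t}.
\end{equation}

The shells $S_j=D^{1-t}\setminus D^{1-2t}$, where $t=2^{-j}$ and $j\ge1$, cover $D$. By \eqref{eq:mink}, the balls $B_t(y)$ with $y\in S_j$ lie in $D\setminus D^{1-3t}$, which has measure at most $3nt|D|$. Summing \eqref{eq:log} over a Besicovitch subfamily gives $\int_{S_j}|f|\le Cj2^{-j}|D|$. Now sum over $j$.
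\end{proof}

\subsection{Localisation near the boundary}\label{sec:local}

Let $\Omega$ and $g$ be as in Theorem \ref{thm:bdy}, let $x_0\in\partial\Omega$, and let $R$ be small depending on $\Omega$. After a rigid motion, and the rescaling used in Section \ref{sec:int} applied to both $u$ and $g$, we have $B_R(x_0)=B_1$ and
\begin{equation}\label{eq:setting}
\begin{gathered}
  \Omega_1:=\Omega\cap B_1=\{y\in B_1: y_n>\gamma(y')\},\qquad\gamma(0)=0,\quad\nabla\gamma(0)=0,\\
  \big(1+\norm{\nabla g}_{L^\infty}\big)[\nabla\gamma]_\beta+[\nabla g]_\beta\le\kappa .
\end{gathered}
\end{equation}
Here $\gamma$ is defined on the unit ball of $\R^{n-1}$, and $\kappa=C(\Omega,g)R^\beta$. Rotating the independent variable does not affect the constants in \eqref{eq:LH} and \eqref{eq:taylor}. From now on we assume \eqref{eq:setting} with $\kappa\le\frac1{12}$. In particular $|\nabla\gamma|\le\kappa$.

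\begin{lem}\label{lem:caps}
\leavevmode
\begin{enumerate}[label=(\roman*)]
\item If $x\in\overline\Omega$ and $B_r(x)\subset B_1$, then $\Omega_r(x)$ is star-shaped with respect to every point of $B^*=B_{r/4}(x+\frac r2e_n)$. In particular $|\Omega_r(x)|\ge4^{-n}|B_r|$.
\item If $[f]_{\BMO(\Omega_1)}\le\eps$, $x\in\Omega\cap B_{1/2}$ and $r\le\frac18$, then
\[
  [f]_{*,\Omega_r(x)}\le C(n)\eps,\qquad|(f)_{\Omega_{1/8}(x)}-(f)_{\Omega_1}|\le C(n)\eps .
\]
\end{enumerate}
\end{lem}

\begin{proof}
(i) Let $y\in\Omega_r(x)$ and $p\in B^*$. The segment joining them lies in $B_r(x)$. We have $p_n>x_n+\frac r4\ge\gamma(y')+(\frac14-\kappa)r\ge\gamma(y')+2\kappa r$. So for $t\in[0,1]$,
\[
  (1-t)y_n+tp_n>\gamma(y')+2\kappa rt\ge\gamma\big((1-t)y'+tp'\big).
\]

(ii) By (i) and Lemma \ref{lem:star}, the mean oscillation of $f$ is at most $C\eps$ on every set $\Omega_s(y)$ with $y\in\overline\Omega$ and $B_s(y)\subset B_1$. Taking $\Omega_1$ itself gives the second estimate. For the first, let $D=\Omega_r(x)$, $y\in D$ and $s\le2r$, so that $B_s(y)\subset B_1$. The set $D\cap B_s(y)$ lies in $\Omega_s(y)$, and by (i) it contains the ball $y+\frac s{2r}(B^*-y)$ of radius $s/8$. Its mean oscillation is therefore at most $2\cdot8^nC\eps$.
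\end{proof}

\subsection{Comparison up to the boundary}

Let $B_r^+=B_r\cap\{y_n>0\}$ and $\Gamma=B_1\cap\{y_n=0\}$. For a constant $A$ satisfying \eqref{eq:LH}, the half-ball version of (L2) reads as follows; see \cite[Chapter 10]{Giusti}.
\begin{enumerate}[label=(L\arabic*),start=3]
\item If $h\in W^{1,2}(B_1^+,\R^N)$ solves $\Div A\nabla h=0$ and vanishes on $\Gamma$, then $\sup_{B_{1/2}^+}|\nabla^2h|\le C\norm{\nabla h}_{B_1^+}$.
\end{enumerate}
It is proved in the same way as (L2), by taking tangential difference quotients and solving the system for $\partial_n^2h$.

\begin{lem}[Boundary comparison]\label{lem:linbdy}
Let $x\in\Omega\cap B_{1/2}$, $r\le\frac18$ and $D=\Omega_r(x)$. Suppose that $u\in W^{1,2}(D,\R^N)$ solves $\Div(A\nabla u+G)=0$ with $G\in L^2$, and that $u=g$ on $\partial\Omega\cap B_r(x)$. Then for $0<\sigma\le\frac1{32}$
\[
  E(\nabla u,\Omega_{\sigma r}(x))\le C\sigma E(\nabla u,D)+C\sigma^{-n/2}\big(\norm{G}_D+T\big),\qquad T=\kappa r^\beta\big(1+\norm{\nabla u}_D\big).
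\]
\end{lem}

\begin{proof}
\textbf{Step 1: Flat boundary and affine data.} Let $H$ be an open half-space containing $x$, and put $H_s=H\cap B_s(x)$. Suppose that $h\in W^{1,2}(H_s,\R^N)$ solves $\Div A\nabla h=0$ and is affine on $\partial H\cap B_s(x)$. We claim that
\begin{equation}\label{eq:flat}
  \sup_{H_{s/8}}|\nabla^2h|\le Cs^{-1}E(\nabla h,H_s).
\end{equation}
If $B_{s/4}(x)\subset H$, this follows from (L2). Otherwise some $p\in\partial H$ satisfies $B_{s/8}(x)\subset B_{3s/8}(p)$ and $B_{3s/4}(p)\subset B_s(x)$. After a similarity, it then suffices to show that $\sup_{B^+_{1/2}}|\nabla^2h|\le CE(\nabla h,B_1^+)$ when $h$ is affine on $\Gamma$.

Let $z=(\nabla h)_{B_1^+}$, and let $a$ be the affine map with $a=h$ on $\Gamma$ and $\partial_na=ze_n$. The last column of $\nabla a-z$ vanishes. So the trace and Poincar\'e inequalities, applied to $h(y)-zy$, give
\[
  |\nabla a-z|\le C\inf_{c\in\R^N}\norm{a(y)-zy-c}_{L^2(\Gamma)}\le CE(\nabla h,B_1^+).
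\]
Applying (L3) to $h-a$ proves the claim.

Now suppose that $v\in W^{1,2}(H_s,\R^N)$ solves $\Div(A\nabla v+\widetilde G)=0$ and is affine on $\partial H\cap B_s(x)$. The proof of Lemma \ref{lem:linint}, with \eqref{eq:flat} in place of (L2), gives
\begin{equation}\label{eq:flatdecay}
  E(\nabla v,H_{\varsigma s})\le C\varsigma E(\nabla v,H_s)+C\varsigma^{-n/2}\norm{\widetilde G}_{H_s}\qquad(0<\varsigma\le\tfrac18).
\end{equation}

\textbf{Step 2: Flattening.} Let $\ell$ be the first-order Taylor polynomial of $\gamma$ at $x'$, and set
\[
  H=\{y_n>\ell(y')\},\qquad\Psi(y)=y-\big(\gamma(y')-\ell(y')\big)e_n,\qquad P=\nabla\Psi .
\]
The map $\Psi$ preserves measure, fixes $x$, and sends the graph of $\gamma$ into $\partial H$. On $B_r(x)$ we have $|P^{\pm1}-I|\le[\nabla\gamma]_\beta r^\beta$ and $|\Psi^{\pm1}(y)-y|\le\kappa|y-x|$. Hence
\begin{equation}\label{eq:incl}
  \Psi(\Omega_{\sigma r}(x))\subset H_{2\sigma r},\qquad H_{r/2}\subset\Psi(D),
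\end{equation}
and in each inclusion the two sets have comparable measure.

Define $v(y)=(u-g)(\Psi^{-1}(y))+\nabla g(x)y$ on $\Psi(D)$. This map is affine on $\partial H\cap B_{r/2}(x)$. Since $(\nabla v)\circ\Psi=(\nabla u-\nabla g)P^{-1}+\nabla g(x)$, the bound in \eqref{eq:setting} gives
\begin{equation}\label{eq:uv}
  \norm{(\nabla v)\circ\Psi-\nabla u}_D\le T .
\end{equation}
Testing the equation for $u$ with $\varphi\circ\Psi$, where $\varphi\in C_c^\infty(H_{r/2},\R^N)$, shows that $\Div(A\nabla v+\widetilde G)=0$ in $H_{r/2}$, where
\[
  \widetilde G\circ\Psi=(A\nabla u+G)P^{t}-A\big((\nabla v)\circ\Psi\big).
\]
From \eqref{eq:incl}, \eqref{eq:uv} and the bound on $P-I$ we obtain
\begin{align*}
  \norm{\widetilde G}_{H_{r/2}}&\le C\norm{G}_D+CT,\\
  E(\nabla v,H_{r/2})&\le CE(\nabla u,D)+CT,\\
  E(\nabla u,\Omega_{\sigma r}(x))&\le CE(\nabla v,H_{2\sigma r})+C\sigma^{-n/2}T .
\end{align*}
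The lemma now follows from \eqref{eq:flatdecay} with $s=r/2$ and $\varsigma=4\sigma$.
\end{proof}

\section{Regularity up to the boundary for \texorpdfstring{$F$}{F}-extremals}

Lemma \ref{lem:linbdy} applies at any distance from $\partial\Omega$, so a single iteration treats all points.

\begin{proof}[Proof of Theorem \ref{thm:bdy}]
We work in the setting of Section \ref{sec:local}. Write $f=\nabla u$ and fix $x\in\Omega\cap B_{1/2}$. For $\sigma\le\frac1{32}$ put
\[
  D_j=\Omega_{\sigma^j/8}(x),\qquad z_j=(f)_{D_j},\qquad E_j=E(f,D_j).
\]
By Lemmas \ref{lem:caps} and \ref{lem:interp} there is $C_0=C_0(n)$ such that
\[
  |z_0|\le M+C_0\eps,\qquad[f]_{*,D_j}\le C_0\eps,\qquad E_j\le C_0\eps\quad\text{for all }j .
\]
Let $\eta>0$, and suppose that $C_0\eps\le\min\{1,\delta_0(\eta,M,F)\}$. Whenever $|z_j|\le M+1$ we have $\norm{f}_{D_j}\le M+2$, so Corollary \ref{cor:lin} and Lemma \ref{lem:linbdy} give
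\begin{equation}\label{eq:bdydecay}
  E_{j+1}\le C_1\big(\sigma+\sigma^{-n/2}\eta\big)E_j+C_1\sigma^{-n/2}\kappa\,\sigma^{j\beta},\qquad C_1=C_1(M,F).
\end{equation}
Fix $\sigma$, and then $\eta$, so that $C_1(\sigma+\sigma^{-n/2}\eta)\le\frac12\sigma^\beta$. Set $\theta=C_0\eps+2C_1\sigma^{-n/2-\beta}\kappa$, and require also that
\[
  \theta\Big(1+\frac{2^n\sigma^{-n/2}}{1-\sigma^\beta}\Big)\le1 .
\]
All these conditions hold once $\eps$ and $\kappa$ are small in terms of $M$, $F$ and $\beta$. This fixes $\eps$ and, since $\kappa=C(\Omega,g)R^\beta$, also $R_0$.

If $|z_j|\le M+1$ and $E_j\le\theta\sigma^{j\beta}$, then \eqref{eq:bdydecay} gives $E_{j+1}\le\theta\sigma^{(j+1)\beta}$. Moreover $|z_{j+1}-z_j|\le2^n\sigma^{-n/2}E_j$ by \eqref{eq:sub} and Lemma \ref{lem:caps}(i). By induction, $|z_j|\le M+1$ and $E_j\le\theta\sigma^{j\beta}$ for all $j$. Therefore
\[
  E(f,\Omega_r(x))\le Cr^\beta\qquad\text{for all }x\in\Omega\cap B_{1/2},\ r\le\tfrac18 .
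\]
Since $|\Omega_r(x)|\ge4^{-n}|B_r|$, the last paragraph of the proof of Theorem \ref{thm:int} applies with $\Omega_r(x)$ in place of $B_r(x)$. It shows that $\nabla u$ is bounded and $\beta$-H\"older continuous on $\Omega\cap B_{1/2}$. Hence $u$ is $C^{1,\beta}$ on the closure of this set.
\end{proof}

\section{Extensions}

The integrand entered the proofs only through \eqref{eq:LH} and Corollary \ref{cor:lin}, and the symmetry of $F''$ was never used. The factorial in Lemma \ref{lem:interp} also leaves room for faster growth.

\begin{thm}[Systems with exponential growth]
Let $\mathcal A\in C^1(\R^{Nn},\R^{Nn})$ satisfy $|\mathcal A(z)|\le Ke^{K|z|}$, and suppose that (H2) holds with $\mathcal A'$ in place of $F''$. Then Theorems \ref{thm:int} and \ref{thm:bdy}, with $q=2$ in the latter, hold for distributional solutions of $\Div\mathcal A(\nabla u)=0$, with constants depending on $\mathcal A$ instead of $F$.
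\end{thm}

\begin{proof}
Define $G_z$ with $\mathcal A$ in place of $F'$. The argument for \eqref{eq:taylor} now gives
\[
  |G_z(\zeta)|^2\le\tau|\zeta|^2+C_\tau\sum_{k\ge3}\frac{(2K|\zeta|)^k}{k!}.
\]
In the proof of Corollary \ref{cor:lin}, Lemma \ref{lem:interp} then yields
\[
  \norm{G}_D^2\le\Big(\tau+C_\tau\sum_{k\ge3}(2K)^k(C\delta_0)^{k-2}\Big)E(\nabla u,D)^2 .
\]
The series is $O(\delta_0)$ as $\delta_0\to0$, so the corollary remains true. The rest of the proof is unchanged, since (L1)--(L3) do not require $A$ to be symmetric.
\end{proof}

The variants in \cite{Irving} for uniformly controlled growth, lower-order terms and higher-order integrands are not treated here.

\end{document}
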